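\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage[T1]{fontenc}
\newcommand{\C}{\mathcal{C}}

\title{\boldmath Inflation from Superpositions of Inverse Power Laws: Exact and Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study single field inflation driven by an arbitrary positive superposition of inverse powers. This class contains the generalized inverse power law model, the Starobinsky model, and recent interpolations between polynomial and exponential attractors. Without the slow-roll approximation, we prove that at given values of the first $m$ Hubble-flow parameters the number of remaining e-folds $N_*$ is maximized by a unique potential with finitely many terms. These bounds converge to $N_*$ as $m$ grows. For $m=2$ the extremal potential is the generalized inverse power law itself, and we show that $\epsilon_1$, $\epsilon_2$ and $N_*$ fix its two shape parameters uniquely. The cases $m=2,3$ give an optimal two-sided bound on $\epsilon_3$, and hence on the running of the spectral index. At leading order in slow roll, every model in the class with $n_s=0.9728$, $N_*=55$ and $r\sim10^{-4}$ has $-6.9\times10^{-4}\lesssim\alpha_s\lesssim-3.7\times10^{-4}$.}

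\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Inflation~\cite{Starobinsky,Guth,Linde} traces the structure of the universe back to quantum fluctuations, so the cosmic microwave background (CMB) is a probe of the inflaton potential. The combination of {\it Planck}, ACT, SPT and BICEP/Keck gives a tensor-to-scalar ratio $r<0.034$ at 95\% CL and a scalar spectral index~\cite{Balkenhol}
$$n_s=0.9682\pm0.0032 .$$
Adding DESI moves the latter to $0.9728\pm0.0029$. This shift has renewed interest in potentials that approach a plateau as an inverse power. Starting from intermediate inflation~\cite{Barrow}, Lu~\cite{Lu} proposed
\begin{equation}
V(\phi)=V_0\left(1-\mu\,\phi^{-\beta}\right)^2 ,\label{lu}
\end{equation}
in units $M_{pl}=1$. For slow roll with $\mu\phi^{-\beta}\ll1$ he found
\begin{equation}
n_s\approx1-\frac{2(\beta+1)}{(\beta+2)N_*},\label{luns}
\end{equation}
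where $N_*$ is the number of e-folds after the pivot scale leaves the horizon. The same tilt appears in brane inflation~\cite{KKLMMT}, pole inflation~\cite{Galante} and polynomial $\alpha$-attractors~\cite{KL22}. Recently Kallosh and Linde~\cite{KL26} and Germ\'an~\cite{German} constructed families that interpolate between (\ref{luns}) and the value $1-2/N_*$ of the exponential attractors~\cite{KLR}.

These predictions concern families with a few parameters, and they rest on slow roll or on numerical examples. The same holds for what is known about the running $\alpha_s=dn_s/d\ln k$. It is near $-6\times10^{-4}$ in the large-$N$ classes of Ref.~\cite{GBR}, and it is negative in a Bayesian average over nearly 300 models~\cite{MRV}. In a truncated slow-roll hierarchy, a large negative running ends inflation too early~\cite{EP}.

In this work we allow any number of inverse powers, with arbitrary exponents, centres and positive coefficients, and we keep the exact background equations. We find the optimal bound on $N_*$ at given Hubble-flow parameters, to every order in the hierarchy. The potential (\ref{lu}) turns out to be the first of a sequence of extremal potentials, and Eq.~(\ref{luns}) becomes the edge of an allowed region.

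Our tools come from the classical moment problem of Stieltjes, Markov and Krein~\cite{Stieltjes,KS}, which has also been used to bound Feynman integrals~\cite{DHR}. The new step is to make them work for the nonlinear inflaton dynamics, where one constraint, that the field is on its attractor, is not a moment.

\section{Superposing inverse power law potentials}

A homogeneous inflaton obeys $\ddot\phi+3H\dot\phi+V'=0$ and $3H^2=V+\dot\phi^2/2$. We measure the field from its value at the pivot, $x=\phi-\phi_*$, so that it rolls toward $x<0$. With $y=-\dot\phi/H=2H'/H$ and $g=V'/V$, the equations take the exact form~\cite{SB,LPB}
\begin{align}
V&=3H^2-2H'^2=H^2\left(3-y^2/2\right),\label{hj}\\
yy'&=\left(3-y^2/2\right)(y-g).\label{flow}
\end{align}
The first Hubble-flow parameters~\cite{STG} are given by $\epsilon_1=y^2/2$, $\epsilon_2=-2y'$ and $\epsilon_2\epsilon_3=2yy''$. Inflation ends at the point $x_e$ where $y=\sqrt2$, and $N_*=\int_{x_e}^0dx/y$.

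For $0\le\beta\le\infty$ and $0<n\le\infty$ we consider the potentials
\begin{equation}
V=V_*\Big(1+\frac Wn\Big)^n,\qquad W'(x)=\int_{[0,\infty)}K(\lambda x)\,d\rho(\lambda),\qquad K(s)=\Big(1+\frac s{\beta+1}\Big)^{-\beta-1}.\label{class}
\end{equation}
Here $W(0)=0$ and $\rho$ is any finite positive measure. For $n=\infty$ we read $V=V_*e^W$, and for $\beta=\infty$ we read $K=e^{-s}$. The domain is the largest interval $(x_0,\infty)$ on which the integral is regular and $1+W/n>0$. We require that $x_0<0$, that inflation ends inside the domain, and that $g(0)<\sqrt2$, which is the usual condition $\epsilon_V<1$ at the pivot. We call this class $\C(\beta,n)$. The moments $c_j=\int\lambda^jd\rho$ are finite, and
\begin{equation}
W^{(j+1)}(0)=K^{(j)}(0)\,c_j,\qquad g=\frac{W'}{1+W/n},\qquad g(0)=c_0 .\label{moments}
\end{equation}

The \emph{rank} of $\rho$, or of $V$, is the number of its parameters: an atom at $\lambda>0$ counts two, an atom at $\lambda=0$ counts one, and infinite support means infinite rank. For $n=2$, rank one is the quadratic potential. Rank two is exactly the potential (\ref{lu}), with $\phi=x+(\beta+1)/\lambda$ and any real $\beta>0$. At $\beta=0$ it becomes $V\propto\ln^2(\phi/\phi_0)$. At $\beta=\infty$ it becomes the E-model $V\propto(1-e^{-\lambda\phi})^2$, which includes Starobinsky inflation.

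For $0\le\gamma<\beta<\infty$, Euler's integrals give
\begin{equation}
\phi^{-\gamma-1}\propto\int_0^\infty\frac{s^{\beta-\gamma-1}\,ds}{(\phi+s)^{\beta+1}}\propto\int_0^\infty\lambda^\gamma e^{-\lambda\phi}d\lambda .
\end{equation}
The classes therefore grow with $\beta$. In particular, $\C(\beta,2)$ contains
\begin{equation}
V=V_0\Big(1-\sum_i\mu_i(\phi-\phi_i)^{-\beta_i}\Big)^2,\qquad \mu_i>0,\quad0<\beta_i\le\beta .\label{sum}
\end{equation}

A function $f$ is completely monotone if $(-1)^jf^{(j)}\ge0$ for all $j\ge0$. On a half-line, these functions are the Laplace transforms of positive measures. They are closed under products, and under composition with an inner function whose derivative is completely monotone~\cite{SSV}. By (\ref{moments}), $g$ is thus completely monotone in every class, and all classes lie in $\C(\infty,\infty)$. Several recent models belong to them, as the following list shows (we write $z=\phi/\sqrt{6\alpha}$).
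\begin{itemize}
\item The model $V\propto(1-e^{-\psi})^2$ with $\psi=a\phi/(1+b\phi)$~\cite{German} lies in $\C(\infty,2)$, because $\psi'e^{-\psi}$ is completely monotone.
\item So does $V\propto(1-c\coth^kz)^2$~\cite{KL26} for all $k>0$, because $\coth^kz=\exp(2k\sum_{j\,\rm odd}e^{-2jz}/j)$.
\item The model $V\propto(1+c\coth^2z)^{-1}$~\cite{KL26} lies in $\C(\infty,\infty)$, because $d\ln V/dz=4\sum_{j\ge1}(1-\cos j\theta)e^{-2jz}$ with $\cos\theta=(1-c)/(1+c)$. The T-model is the case $\theta=\pi$.
\item So does $V\propto\phi^2/(\phi^2+\mu^2)$~\cite{KL22}, because $g=2\int_0^\infty(1-\cos\mu\lambda)e^{-\lambda\phi}d\lambda$.
\end{itemize}
Positivity is a real restriction. It excludes hilltop potentials, and also $\phi^k/(\phi^k+\mu^k)$ with $k>2$.

We assume that the field is on the attractor, defined as the solution of (\ref{flow}) with $0<y\le g$ on $[0,\infty)$. To construct it, set $y(L)=g(L)$ and integrate toward smaller $x$. Since $g$ does not increase with $x$, the solution stays between $g(L)$ and $g$, and therefore decreases with $L$. Its limit as $L\to\infty$ solves (\ref{flow}), read as an equation for $y^2/2$. The limit cannot vanish, since $(y^2)'$ would be negative at a zero.

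When $g'<0$ the attractor has $y<g$ throughout, because $y=g$ at one point would give $y>g$ just to its right. Hence $\epsilon_2>0$, and $y$ crosses $\sqrt2$ transversally. As long as inflation lasts, (\ref{hj}) gives
\begin{equation}
V(x)\ge2H_*^2e^{-\sqrt2|x|}\qquad(x<0).\label{floor}
\end{equation}
For finite rank at least two, $V$ vanishes at $x_0$ if $x_0$ is finite, since the singularity of $K$ is not integrable. If $x_0=-\infty$, then $V$ falls faster than any exponential. In both cases (\ref{floor}) shows that inflation ends automatically.

We now compare two attractors with the same $V_*$ and $n$. Subtracting their equations (\ref{hj}) gives
\begin{equation}
(H-\tilde H)'=\kappa\left[H-\tilde H-\frac{V-\tilde V}{3(H+\tilde H)}\right],\qquad\kappa=\frac{3(H+\tilde H)}{2(H'+\tilde H')}\ge\frac3{\sqrt2}.
\end{equation}
Both Hubble rates grow at most as $e^{x/\sqrt2}$, so there is no boundary term at infinity and
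\begin{equation}
H_*-\tilde H_*=\int_0^\infty dx\;\kappa\,e^{-\int_0^x\kappa}\;\frac{V-\tilde V}{3(H+\tilde H)} .\label{identity}
\end{equation}
This also holds when $\tilde V$ is constant. It shows that the attractor is unique. Using $3H^2\ge V$ and integrating by parts, we further get
\begin{equation}
|H_*-\tilde H_*|\le\frac1{\sqrt3}\int_0^\infty e^{-3x/\sqrt2}\,\Big|\big(V^{1/2}-\tilde V^{1/2}\big)'\Big|\,dx ,
\end{equation}
where the integrand is bounded by a constant times $e^{-\sqrt2x}$. We will use three consequences.
\begin{itemize}
\item[(A)] If $W'>\tilde W'$ for all $x>0$, then $H_*>\tilde H_*$.
\item[(B)] $H_*$ is continuous under pointwise convergence of $W'$ on $x>0$.
\item[(C)] If $H_*=\tilde H_*$ and $W'>\tilde W'$ for $x<0$, then $y>\tilde y$ for $x<0$ and $N_*<\tilde N_*$.
\end{itemize}
Property (A) follows from (\ref{identity}), and (B) from dominated convergence. For (C), the hypothesis gives $W<\tilde W$, hence $V<\tilde V$ and $g>\tilde g$. The two solutions start from the same $y(0)$, and by (\ref{flow}) $-y'$ increases with $g$. The comparison theorem for first order equations then gives $y>\tilde y$, so inflation is both faster and over a shorter field range.

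\section{Extremal potentials from the exact dynamics}

Fix $\beta$, $n$ and an integer $m\ge2$. By the \emph{data of order $m$} we mean $H_*$ and $y,y',\dots,y^{(m-1)}$ at $x=0$. For $m=2$ these are $(H_*,\epsilon_1,\epsilon_2)$, and $m=3$ adds $\epsilon_3$. By (\ref{hj}), (\ref{flow}) and (\ref{moments}), they are equivalent to
\begin{equation}
H_*,\quad V_*,\quad c_0,\dots,c_{m-2}.
\end{equation}
We ask how many e-folds can remain when these data are given. Let $V$ have rank at least $m$. We first find a potential of rank $m$ with the same data, and then show that it inflates for longest.

We use the following theorem of Stieltjes~\cite{Stieltjes}. If $\rho$ has rank at least $j$, there are unique positive numbers $a_0,\dots,a_{j-1}$, independent of $j$, such that as $z\downarrow0$
\begin{equation}
\int\frac{d\rho(\lambda)}{1+\lambda z}=\frac{a_0}{1+}\;\frac{a_1z}{1+}\cdots\frac{a_{j-1}z}{1}+O(z^j).\label{cf}
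\end{equation}
Conversely, a continued fraction of this form with $j$ positive coefficients is the transform of a measure of rank $j$, whose moment $c_i$ depends only on $a_0,\dots,a_i$. Let $\rho_j$ be the measure defined by the fraction in (\ref{cf}), with $\rho_0=0$, and let $W_j$ be the corresponding function. Then $\rho_j$ and $\rho$ share $c_0,\dots,c_{j-1}$.

Interpolate $f(\lambda)=K(\lambda x)$ by a polynomial $P$ of degree less than $j$ at the atoms of $\rho_j$, doubly at positive atoms and simply at an atom at zero. Hermite's formula gives $f-P=f^{(j)}(\xi)\,\omega(\lambda)/j!$, with a node polynomial $\omega\ge0$ on $[0,\infty)$. Since $W'-W_j'=\int(f-P)\,d\rho$, we obtain the classical inequalities
\begin{equation}
(-1)^j(W'-W_j')\ge0\quad(x>0),\qquad W'-W_j'\ge0\quad(x<0),\label{markov}
\end{equation}
wherever both sides are defined. They are strict if the rank of $\rho$ exceeds $j$. On $x>0$, therefore, $W'$ lies strictly between $W'_{m-1}$ and $W'_{m-2}$. By (A), $H_*$ lies strictly between the Hubble rates of these two potentials.

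Now consider the continued fraction with coefficients $a_0,\dots,a_{m-2},t$. For $0<t<\infty$ it defines a measure of rank $m$ with the required moments $c_0,\dots,c_{m-2}$. For $z>0$ the fraction is continuous in $t\in[0,\infty]$, and it reduces to that of $\rho_{m-1}$ at $t=0$ and of $\rho_{m-2}$ at $t=\infty$. The masses are bounded, and the functions $1/(1+\lambda z)$ span a dense subspace of the continuous functions vanishing at infinity. Hence $W'(x)$ is continuous in $t\in[0,\infty]$ for each $x>0$. By (B) and the intermediate value theorem, some $t\in(0,\infty)$ reproduces $H_*$. We have found a potential $\tilde V$ of rank $m$, with measure $\tilde\rho$, that has the same data as $V$.

Next we compare the two. Because $H_*=\tilde H_*$, property (A) forces
\begin{equation}
W'(x_1)=\tilde W'(x_1)\quad\text{for some }x_1>0.\label{cross}
\end{equation}
The attractor condition thus supplies one more linear constraint on $\rho$, and its location $x_1$ will not matter. Fix $x<0$ in both domains, and let $[0,\Lambda)$ be the interval of $\lambda$ on which $K(\lambda x)$ is regular. It contains the supports of both measures. Define
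\begin{equation}
R(\lambda)=A\,K(\lambda x)+B\,K(\lambda x_1)+P(\lambda),\qquad\deg P\le m-2 .
\end{equation}
There are $m+1$ coefficients. We can choose them, not all zero, so that $R$ vanishes doubly at the positive atoms of $\tilde\rho$ and simply at an atom at zero. This gives $R$ at least $m$ zeros, counted with multiplicity.

The derivative $R^{(m-1)}$ is a combination of $K^{(m-1)}(\lambda x)$ and $K^{(m-1)}(\lambda x_1)$. Neither function vanishes. The modulus of the first has positive derivative in $\lambda$, and that of the second has negative derivative. If $A$ were zero, Rolle's theorem would allow $R$ at most $m-1$ zeros, so we may set $A=1$. Then $R^{(m-1)}$ has at most one zero, and $R$ has exactly the $m$ prescribed zeros. None of them is a sign change in $(0,\Lambda)$, and $R\to+\infty$ as $\lambda\to\Lambda$. Thus $R\ge0$.

Integrate $R$ against $\rho-\tilde\rho$. The polynomial drops out because the moments agree, and the $B$ term drops out by (\ref{cross}). Since $R$ vanishes on the support of $\tilde\rho$, we are left with
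\begin{equation}
W'(x)-\tilde W'(x)=\int R\,d\rho\ge0\qquad(x<0).\label{key}
\end{equation}
Equality requires $\rho$ to sit on the atoms of $\tilde\rho$. There are at most $m-1$ of these, so the moments fix their weights and $\rho=\tilde\rho$. Equation (\ref{key}) implies $\tilde V\ge V>0$, so the domain of $\tilde V$ contains that of $V$. Property (C) now gives $y>\tilde y$ and $N_*<\tilde N_*$ unless $V=\tilde V$. Applying this in both directions shows that $\tilde V$ is unique. We write $N^{(m)}$ for its number of e-folds.

There is no complementary lower bound on $N_*$. Choose any $x_w\in(\tilde x_e,0)$ and add one atom to $\tilde\rho$. For finite $\beta$, place it at $\lambda=(\beta+1)/|x_w|$ and let its weight tend to zero. For $\beta=\infty$, give it weight $e^{\lambda x_w}$ and let $\lambda\to\infty$. On $x>x_w$ the change in $W'$ and its derivatives tends to zero locally uniformly. By (B), the data and the trajectory converge there to those of $\tilde V$. The new term drives $V$ to zero arbitrarily close to $x_w$, so (\ref{floor}) gives $x_e\to x_w$. Hence $N_*\to\int_{x_w}^0dx/\tilde y$, which can be any number in $(0,N^{(m)})$.

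Finally we let $m$ vary, and write $\tilde V_m$ for the extremal potential of order $m$. Since $\tilde V_{m+1}$ has the same data of order $m$ as $V$, we have $N^{(m+1)}\le N^{(m)}$. If $V$ has finite rank, the sequence stops at $V$ itself. Otherwise we use that all Taylor terms of $K(\lambda x)$ are nonnegative for $x<0$, so that
\begin{equation}
\sum_{j=0}^{m-2}\frac{|K^{(j)}(0)|}{j!}\,c_j|x|^j\le\tilde W_m'(x)\le W'(x).
\end{equation}
The left side increases to $W'$, locally uniformly on $(x_0,0]$. Solutions of (\ref{flow}) depend continuously on $g$ and cross $\sqrt2$ transversally, so $N^{(m)}\to N_*$. We collect these results.

\medskip
\noindent{\bf Theorem.} {\it Let $m\ge2$, and let $V\in\C(\beta,n)$ have rank at least $m$. Exactly one potential $\tilde V_m\in\C(\beta,n)$ of rank $m$ has the same data of order $m$, and
\begin{equation}
N_*\le N^{(m)},\label{main}
\end{equation}
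with equality only for $V=\tilde V_m$. Every value in $(0,N^{(m)})$ is approached by members of the class whose data tend to the given data. As $m$ grows, $N^{(m)}$ decreases to $N_*$.}
\medskip

For $m=n=2$ the extremal potential is (\ref{lu}). Among all potentials (\ref{sum}) with given $\epsilon_1$ and $\epsilon_2$, the single inverse power therefore inflates for longest.

The theorem also settles whether the parameters of (\ref{lu}) can be recovered, which Ref.~\cite{Lu} left to future measurements. For $m=n=2$ the two ends of the interpolation in $t$ are the quadratic and the flat potential, whatever $\beta$ is. A pair $(\epsilon_1,\epsilon_2)$ produced by (\ref{lu}) for one $\beta$ is thus produced for every $\beta\in[0,\infty]$, by a unique atom $\lambda(\beta)$. Let $N(\beta)$ be the resulting number of e-folds. It is strictly increasing, by (\ref{main}) and the nesting of the classes. It is also continuous. Indeed, by (A) and (B), $H_*$ is strictly decreasing in $\lambda$ and jointly continuous in $(\beta,\lambda)$, so $\lambda(\beta)$ is continuous. Consequently $(\epsilon_1,\epsilon_2,N_*)$ comes from (\ref{lu}) with $0<\beta<\infty$ if and only if
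\begin{equation}
N(0)<N_*<N(\infty),\label{region}
\end{equation}
and in that case $\beta$ and $\mu$ are unique. The predictions of (\ref{lu}) fill, exactly once, the region between the logarithmic potential and the E-model.

We can also bound $\epsilon_3$ from both sides. For $m=2$, the functions $y$ and $\tilde y$ agree to first order at $x=0$, and $y\ge\tilde y$ on $x<0$. Hence $\epsilon_3\ge\epsilon_3^{(2)}$, the value for the rank two potential.

For the other side, note that at fixed data of order two, (\ref{flow}) makes $\epsilon_3$ an increasing affine function of $c_1$. If $\epsilon_3>\epsilon_3^{(2)}$, then by (A) the given $H_*$ lies between its values for the rank one measure with mass $c_0$ and the rank two measure with moments $c_0,c_1$. The interpolation in $t$ therefore produces a rank three potential for every such $\epsilon_3$.

Take two of these potentials, with $c_1>\tilde c_1$. The difference $W'-\tilde W'$ vanishes at $0$ and, by (A), at some $x_1>0$. Its derivative is a nonzero combination of $K'(\lambda x)$ and $K'(\tilde\lambda x)$. The ratio of these is strictly monotone for $\lambda\neq\tilde\lambda$, so the derivative has only one zero, which lies in $(0,x_1)$. Hence $W'>\tilde W'$ on $x<0$, and by (C) $N^{(3)}$ strictly decreases with $\epsilon_3$. The conditions
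\begin{equation}
\epsilon_3\ge\epsilon_3^{(2)}(\epsilon_1,\epsilon_2),\qquad N^{(3)}(\epsilon_1,\epsilon_2,\epsilon_3)\ge N_*\label{window}
\end{equation}
thus define an interval for $\epsilon_3$. By the theorem, every point of this interval is approached within the class, so neither end can be improved.

\section{Spectral tilt, running and tensor-to-scalar ratio from the models}

To compare with observation we derive a slightly weaker bound in closed form. Equation (\ref{flow}) can be written as $1/y=1/g-y'/[(3-y^2/2)g]$. Integrating, and using $g\ge y$ in the second term, we find
\begin{equation}
0\le N_*-\int_{x_e}^0\frac{dx}g\le\int_{y(0)}^{\sqrt2}\frac{dy}{y\,(3-y^2/2)}=\frac16\ln\frac{3-\epsilon_1}{2\epsilon_1}\equiv\delta .\label{delta}
\end{equation}
This logarithm is the velocity correction studied in Ref.~\cite{ABR}, which here is a strict bound. It equals $1.3$ for $r=10^{-2}$ and $2.0$ for $r=1.5\times10^{-4}$. We set $\bar N=N_*-\delta$ and assume $\bar N>0$.

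For rank at least two, let $Q=c_0c_2/c_1^2$. The Cauchy--Schwarz inequality gives $Q\ge1$. On $x<0$, Eqs.~(\ref{moments}) and (\ref{markov}) give
\begin{equation}
g\ge W'\ge c_0\left[1-\frac1Q+\frac1Q\,K\Big(\frac{Qc_1x}{c_0}\Big)\right].
\end{equation}
The right side is $W_3'$ if $Q>1$, and it is $W'$ itself if $Q=1$. We insert this in (\ref{delta}), extend the integral over the whole range of $K$, and substitute $v=1/K$. The result is the exact inequality
\begin{equation}
c_1\bar N\le J_\beta(Q)\equiv\int_0^1\frac{v^{1/(\beta+1)}\,dv}{1+(Q-1)v}.\label{closed}
\end{equation}
The function $J_\beta$ is decreasing, with $J_\beta(1)=(\beta+1)/(\beta+2)$ and $J_\infty(Q)=\ln Q/(Q-1)$. For a rank three potential with $c_0\to0$ at fixed $c_1$ and $Q$, the integral $\int dx/g$ tends to $J_\beta(Q)/c_1$. So (\ref{closed}) gives away only $\delta$ e-folds, plus terms that vanish with $r$.

Up to this point no slow-roll approximation has been made. To pass to the spectra we use the standard leading order formulae~\cite{LPB}
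\begin{equation}
r=8g^2,\qquad1-n_s=g^2-2g',\qquad\alpha_s=2g^2g'-2gg''.\label{sr}
\end{equation}
The expansion parameters are small uniformly over the class. Viewing $V$ as a member of $\C(\infty,\infty)$, Eq.~(\ref{closed}) gives $|g'(0)|\le1/\bar N$. For $j\ge2$, complete monotonicity gives $g(x)\ge g(0)+|g^{(j)}(0)||x|^j/j!$ on $x<0$, and (\ref{delta}) then yields
\begin{equation}
g^{j-1}|g^{(j)}|\Big|_{x=0}\le j!\left[\frac{\pi}{j\sin(\pi/j)}\right]^j\bar N^{-j}.
\end{equation}
For $r\lesssim1/\bar N$, the next terms in (\ref{sr}) are therefore $O(\bar N^{-2})$ in $n_s$ and $O(\bar N^{-3})$ in $\alpha_s$.

From (\ref{moments}) we have, at the pivot, $g'=-c_1-c_0^2/n$ and
$$g''=\frac{\beta+2}{\beta+1}\,c_2+\frac{3c_0c_1}n+\frac{2c_0^3}{n^2}.$$
Substituting in (\ref{sr}) gives
\begin{align}
\Delta&\equiv1-n_s-\Big(1+\frac2n\Big)\frac r8=2c_1,\\
-\alpha_s&=\frac{\beta+2}{\beta+1}\,\frac{Q\Delta^2}2+\Big(1+\frac3n\Big)\frac{r\Delta}8+\frac{n+2}{n^2}\,\frac{r^2}{32}.\label{alpha}
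\end{align}
The bound (\ref{closed}) becomes
\begin{equation}
0<\Delta\le\frac{2(\beta+1)}{(\beta+2)\bar N},\qquad1\le Q\le Q_{\max},\qquad J_\beta(Q_{\max})=\frac{\bar N\Delta}2 .\label{obs}
\end{equation}
The first inequality turns the estimate (\ref{luns}) into a bound for every potential (\ref{sum}). At small $r$, adding terms with exponents up to $\beta$ can only raise the tilt. The edge for $\beta\to0$ is $n_s\approx1-1/N_*$, so at fixed $N_*$ this limit is not the scale invariant one described in Ref.~\cite{Lu}.

The second inequality confines the running. In the largest class, $\beta=n=\infty$, we can use $Q\ln^2Q\le(Q-1)^2$ to obtain the simple form
\begin{equation}
\frac{\Delta^2}2\le-\alpha_s-\frac{r\Delta}8\le\frac{Q_{\max}\Delta^2}2\le\frac2{\bar N^2},\qquad\Delta=1-n_s-\frac r8 .\label{universal}
\end{equation}
This applies to all the models listed in Section~2, for all values of their parameters. The signs of the higher runnings are fixed as well. At leading order $d/d\ln k=-g\,d/d\phi$ preserves complete monotonicity, and $1-n_s=g^2-2g'$ is completely monotone. Hence $d^jn_s/d\ln k^j\le0$ for every $j\ge1$.

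\begin{table}[t]
\centering
\begin{tabular}{c||c|c||c|c}
\hline
&\multicolumn{2}{c||}{$n_s=0.9728$}&\multicolumn{2}{c}{$n_s=0.9682$}\\
$\beta$&$Q_{\max}$&$-10^4\alpha_s$&$Q_{\max}$&$-10^4\alpha_s$\\
\hline\hline
2&1.07&4.9 to 5.3&--&--\\
4&1.30&4.4 to 5.8&--&--\\
6&1.42&4.2 to 6.0&1.07&5.8 to 6.2\\
$\infty$&1.86&3.7 to 6.9&1.40&5.1 to 7.1\\
\hline
\end{tabular}
\caption{\label{tab}Allowed running in $\C(\beta,n)$ from Eqs.~(\ref{alpha}) and (\ref{obs}), for $\bar N=53$ and with the terms in $r$ dropped. This corresponds to $N_*=55$ and $r\approx1.5\times10^{-4}$. A dash means that no member reaches that value of $n_s$. The entries follow from $J_\beta(Q)=\sum_{k\ge0}(1-Q)^k/(k+\frac{\beta+2}{\beta+1})$, valid for $1\le Q<2$.}
\end{table}

Table~\ref{tab} shows the allowed ranges at the two central values of $n_s$ quoted in the Introduction. Although the class has infinitely many parameters, $n_s$ and $N_*$ fix the running to within a factor of two. The smallest $|\alpha_s|$ in each range belongs to a single inverse power, or a single exponential, followed by an abrupt end of inflation. The largest belongs to the same term with a linear term added to $W$.

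The measurement $\alpha_s=0.0062\pm0.0052$ from {\it Planck}, ACT, lensing and BAO~\cite{ACT} is $1.3\sigma$ from these ranges. A confirmed positive running would exclude the whole class. So would a running below $-10^{-3}$, for $\bar N\ge50$ and $r<0.034$, since (\ref{universal}) then gives $-\alpha_s<9.7\times10^{-4}$. Both statements hold at the order of (\ref{sr}).

\section{Conclusion}

We have extended the generalized inverse power law model to arbitrary positive superpositions. For any number of given Hubble-flow parameters, we found the potential that inflates for longest and proved that the resulting bound is optimal. The potential of Ref.~\cite{Lu} is the first of these extremal potentials. Its exact range of predictions is (\ref{region}), and its parameters are uniquely determined there. The next extremal potential closes the interval (\ref{window}) for $\epsilon_3$.

These results hold for the exact classical attractor. Their translation into $n_s$, $r$ and $\alpha_s$ uses the usual slow-roll expansion of the spectra, whose remainder we have estimated but not bounded. We have treated $N_*$ as an input, and positivity places no lower bound on $r$. A measurement of the running at the level of $10^{-4}$ would test all of these models at once. Through (\ref{closed}), it would also give an upper limit on $N_*$ that does not depend on the details of the potential.

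\end{document}
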